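\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Degenerate fractional equations and the heat flow]{A direct proof of
interior $C^{1,\alpha}$ regularity for fractional equations with gradient
degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of dos Prazeres and Topp
that viscosity solutions of $-|Du|^\gamma\I(u)=f$ have H\"older continuous
gradient when the order $\sigma$ of the nonlocal operator $\I$ is close to $2$.
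The solution is touched by its own heat regularization, and one evaluation of
the equation gives the estimate, with the optimal exponent
$(\sigma-1)/(1+\gamma)$. No compactness argument, limit equation or improvement
of flatness is needed. We also include a short proof of their H\"older and
Lipschitz estimates for all $\sigma\in(0,2)$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This note concerns the interior regularity of viscosity solutions of
\begin{equation}\label{eq}
-|Du(x)|^\gamma\,\I(u,x)=f(x)\quad\text{in } B_1\subset\R^N,
\end{equation}
where $\gamma>0$, $f$ is bounded, and $\I$ is a nonlocal Isaacs operator of
order $\sigma\in(0,2)$ in the class of Caffarelli and Silvestre~\cite{CS}. Let
$K_\sigma(z)=C_{N,\sigma}|z|^{-N-\sigma}$ be the kernel of the fractional
Laplacian $\Delta^{\sigma/2}$, and fix $0<\lambda\le\Lambda$. Given even
measurable kernels with $\lambda K_\sigma\le K_{ij}\le\Lambda K_\sigma$, we set
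\[
\I(u,x)=\inf_i\sup_j\frac12\int_{\R^N}\delta u(x,z)K_{ij}(z)\,dz,
\]
where $\delta u(x,z)=u(x+z)+u(x-z)-2u(x)$. Solutions are continuous in $B_1$,
and we assume that the quantity
\[
\mathcal N=\|u\|_{L^\infty(B_1)}
+\int_{\R^N}\frac{|u(y)|}{1+|y|^{N+\sigma}}\,dy
+\|f\|_{\infty}^{\frac1{1+\gamma}},
\qquad \|f\|_\infty=\sup_{B_1}|f|,
\]
is finite.

For the second-order equation $|Du|^\gamma F(D^2u)=f$, interior $C^{1,\alpha}$
estimates are due to Imbert and Silvestre~\cite{IS}, and the sharp exponent to
Ara\'ujo, Ricarte and Teixeira~\cite{ART}. Equation~\eqref{eq} was studied by
dos Prazeres and Topp~\cite{PT}, who proved two theorems. The first is the
following. (Remark~\ref{rem} compares the statements given here with theirs.)

\begin{teo}\label{first}
Let $u$ be a viscosity solution of~\eqref{eq}. Let $\beta=\sigma$ if
$\sigma<1$, let $\beta\in(0,1)$ be arbitrary if $\sigma=1$, and let $\beta=1$
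if $\sigma>1$. Then
\[
[u]_{C^{0,\beta}(B_{3/4})}\le C\mathcal N .
\]
The constant depends only on $N,\lambda,\Lambda,\sigma,\beta$, and can be taken
independent of $\sigma\in[3/2,2)$.
\end{teo}

Like~\cite{PT}, we use the method of Ishii and Lions~\cite{IL}. In place of the
integral estimates on cones from~\cite{BChI,BCCI}, we couple small jumps by
reflection and the other jumps by translation. This device is known; see Luo
and Wang~\cite{LW} and Porretta~\cite{P}. It handles the three cases at once.

\medskip

The main result is the gradient estimate. It assumes that there are numbers
$k_{ij}\in[\lambda,\Lambda]$ and a modulus of continuity $\omega$ with
\begin{equation}\label{contK}
\Big|\frac{K_{ij}(z)}{K_\sigma(z)}-k_{ij}\Big|\le\omega(|z|)
\quad\text{for } 0<|z|\le1 .
\end{equation}

\begin{teo}\label{second}
There is $\sigma_0=\sigma_0(N,\lambda,\Lambda,\gamma)\in(1,2)$ with the
following property. If $\sigma\in(\sigma_0,2)$ and~\eqref{contK} holds, then
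every viscosity solution $u$ of~\eqref{eq} belongs to
$C^{1,\alpha}_{\rm loc}(B_1)$ with
\[
\alpha=\frac{\sigma-1}{1+\gamma},\qquad\text{and}\qquad
\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\mathcal N,
\]
where $C=C(N,\lambda,\Lambda,\gamma,\omega)$. In particular, if $u$ is bounded
in $\R^N$, then
$\|u\|_{C^{1,\alpha}(B_{1/2})}\le
C(\|u\|_{L^\infty(\R^N)}+\|f\|_\infty^{1/(1+\gamma)})$.
\end{teo}

The exponents obtained in~\cite{PT} are strictly below
$(\sigma-1)/(1+\gamma)$. As observed there, the solution $|x|^{1+\alpha}$ for
$\I=\Delta^{\sigma/2}$ shows that this value cannot be exceeded.

The proof in~\cite{PT} follows the scheme of~\cite{IS}. It establishes
Lipschitz bounds, uniform in $p\in\R^N$, for the equations
$-|Du+p|^\gamma\I(u)=f$. It then passes by compactness to a second-order
equation as $\sigma\to2$, removes the gradient factor from that equation, uses
the regularity of its solutions, and iterates an improvement of flatness while
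controlling the tails. Fang, R\u adulescu and Zhang~\cite{FRZ} use the same
scheme for more general degeneracies. For arbitrary $\sigma\in(1,2)$, which we
do not treat, $C^{1,\alpha}$ regularity is proved for at least one solution
in~\cite{APS}, and under a uniqueness condition on the exterior datum
in~\cite{APT}. Ara\'ujo and Sobral~\cite{AS} obtain gradient H\"older estimates
for nonlocal equations imposed only where the gradient is nonzero.

Our proof uses none of the steps of that scheme. Its only input is
Theorem~\ref{first}, for equation~\eqref{eq} itself. To see the idea, let $V$
solve the heat equation with initial datum $u$. A $C^{1,\alpha}$ bound amounts
to a bound on
\[
M=\sup_{x,t}\frac{|u(x)-V(x,t)|}{t^{(1+\alpha)/2}} .
\]
Suppose that the supremum is attained at $(x,t)$, with $u(x)>V(x,t)$.
Maximality in $x$ says that $V(\cdot,t)$, plus a constant, touches $u$ from
above. Maximality in $t$ says that
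\[
\Delta V(x,t)=V_t(x,t)=-\tfrac{1+\alpha}2Mt^{(\alpha-1)/2}.
\]
So we have a strictly superharmonic test function. A linear tilt makes its
gradient at least of order $Mt^{\alpha/2}$, and then the equation bounds $M$.
A weight in the denominator makes the supremum attained and localizes the
argument.

The description of H\"older spaces by the heat semigroup is
classical~\cite{Tai}, and Trudinger~\cite{Tru} used mollifications to prove
Schauder estimates. Our weight is of two-microlocal type, see~\cite{J}. The
tilt (Lemma~\ref{tilt}) is a quantitative, one-directional variant of the
perturbation in~\cite[Lemma~6]{IS}. What we add is the use of $V$ as a
viscosity test function at the extremal point and scale.

\begin{remark}\label{rem}
In the arXiv version of~\cite{PT}, $\|f\|_\infty$ appears with the power $1$ in
the first theorem and $(\sigma-1)/(1+\gamma)$ in the second. If the constant is
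to be independent of $u$ and $f$, both powers must be corrected to
$1/(1+\gamma)$. Indeed, apply an estimate with any other power to the pair
$(su,s^{1+\gamma}f)$, divide by $s$, and let $s\to0$ or $s\to\infty$. The term
in $f$ disappears. But every $u\in C_c^\infty(\R^N)$ solves~\eqref{eq} for some
bounded $f$, so rapidly oscillating functions give a contradiction. When
$\|f\|_\infty\le1$, Theorem~\ref{second} implies the bound as printed there.

Also, \eqref{contK} is printed in~\cite{PT} without the normalizing factor
$C_{N,\sigma}$. That version implies~\eqref{contK} with the modulus
$\omega/C_{N,\sigma}$. It is covered as well, since $\sigma_0$ does not depend
on $\omega$.
\end{remark}

\medskip
\noindent
{\bf Notion of solution and organization of the paper.}
For $\rho>0$ and $\varphi$ of class $C^2$ near $\bar B_\rho(x)$, let
\[
I^\rho_{ij}(u,\varphi,x)
=\frac12\int_{B_\rho}\delta\varphi(x,z)K_{ij}(z)\,dz
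+\frac12\int_{B_\rho^c}\delta u(x,z)K_{ij}(z)\,dz .
\]
As in~\cite{PT}, only test functions with nonzero gradient are used.

\begin{defi}
The function $u$ is a viscosity subsolution of~\eqref{eq} if
\[
-|D\varphi(x)|^\gamma\inf_i\sup_jI^\rho_{ij}(u,\varphi,x)\le f(x)
\]
whenever $\bar B_\rho(x)\subset B_1$, the maximum of $u-\varphi$ over
$\bar B_\rho(x)$ is attained at $x$, and $D\varphi(x)\ne0$. For supersolutions,
use minima and reverse the inequality. A solution has both properties.
\end{defi}

Dividing $u$ by $\mathcal N$ divides $f$ by $\mathcal N^{1+\gamma}$, so
\emph{we assume from now on that $\mathcal N\le1$}. Since
$1+|x\pm z|^{N+\sigma}\le C|z|^{N+\sigma}$ for $|x|<1$ and $|z|\ge1/20$, we
then have
\begin{equation}\label{tail}
\int_{B_{1/20}^c}|\delta u(x,z)|K_{ij}(z)\,dz\le C\quad\text{for } x\in B_1 .
\end{equation}
Polar coordinates give, for every matrix $A$,
\begin{equation}\label{moment}
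\int_{B_\rho}(Az\cdot z)K_\sigma(z)\,dz=\kappa_\sigma\rho^{2-\sigma}\Tr A,
\qquad \kappa_\sigma=\frac{C_{N,\sigma}|B_1|}{2-\sigma}.
\end{equation}
All we need about
$C_{N,\sigma}=2^{\sigma-2}\sigma(2-\sigma)\pi^{-N/2}\,
\Gamma(\frac{N+\sigma}2)/\Gamma(2-\frac\sigma2)$
is that $\kappa_\sigma$ lies between two positive dimensional constants for
$\sigma\in[1,2)$.

Theorem~\ref{first} is proved in Section~\ref{sec1} and Theorem~\ref{second} in
Section~\ref{sec2}.

\section{Proof of Theorem~\ref{first}}\label{sec1}

Here $C,c>0$ have the dependence stated in the theorem. Let $g(s)=s^\beta$ if
$\sigma\le1$, and $g(s)=s-s^\sigma/8$ if $\sigma>1$. In all cases $g(0)=0$ and
\[
g(s)\le s^\beta,\qquad g'(s)\ge c,\qquad g''(s)\le-cs^{\sigma-2}
\qquad\text{for } 0<s\le2 .
\]
Fix a smooth $\psi\ge0$ with $\psi=0$ in $B_{3/4}$ and $\psi=2$ outside
$B_{4/5}$. It suffices to show that, for $L$ large,
\[
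\Phi(x,y)=u(x)-u(y)-Lg(|x-y|)-\psi(y)\le0
\quad\text{in } \bar B_{9/10}\times\bar B_{9/10}.
\]

Suppose that $\Phi$ has a positive maximum at $(x,y)$. Then $|y|<4/5$, and
$h=|x-y|$ satisfies $0<h\le C/L\le1/20$. So the balls of radius $1/20$ about
$x$ and $y$ lie in $\bar B_{9/10}$. Put $e=(x-y)/h$ and
\[
E(z)=\delta u(x,z)-\delta u(y,z).
\]
The functions $Lg(|\cdot-y|)$ and $-Lg(|x-\cdot|)-\psi$ are test functions from
above at $x$ and from below at $y$, respectively. Their gradients are
$Lg'(h)e$ and $Lg'(h)e-D\psi(y)$, and have length at least $1$ for $L$ large.
Subtracting the two viscosity inequalities gives, for $0<\rho<h/4$,
\begin{equation}\label{two}
-2\le\frac12\sup_{i,j}\int_{B_\rho^c}E\,K_{ij}\,dz+O(\rho^{2-\sigma}).
\end{equation}
The last term accounts for the test functions and vanishes as $\rho\to0$.

Adding the two inequalities $\Phi(x\pm z,y\pm z)\le\Phi(x,y)$, we get
\begin{equation}\label{parallel}
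E(z)\le\delta\psi(y,z)\le C|z|^2\quad\text{for } |z|\le1/20 .
\end{equation}
Next let $z^*=z-2(z\cdot e)e$, so that
$(x\pm z)-(y\pm z^*)=(h\pm2z\cdot e)e$. Adding the inequalities
$\Phi(x\pm z,y\pm z^*)\le\Phi(x,y)$, we get, for $|z|\le h/4$,
\begin{equation}\label{reflect}
\begin{split}
\delta u(x,z)-\delta u(y,z^*)
&\le L\,\delta g(h,2z\cdot e)+\delta\psi(y,z^*)\\
&\le-cLh^{\sigma-2}(z\cdot e)^2+C|z|^2 .
\end{split}
\end{equation}

Write $K_{ij}=K'+K''$ with $K'=\lambda K_\sigma\mathbf 1_{B_{h/4}}$, so that
$0\le K''\le K_{ij}$. Since $K'$ is radial, we may replace $\delta u(y,z)$ by
$\delta u(y,z^*)$ in $\int_{B_\rho^c}EK'$, and then apply~\eqref{reflect}. To
$\int_{B_\rho^c}EK''$ we apply~\eqref{parallel} and~\eqref{tail}. Letting
$\rho\to0$ in~\eqref{two} and using~\eqref{moment}, we obtain
\[
-2\le C-cLh^{\sigma-2}\int_{B_{h/4}}(z\cdot e)^2K_\sigma\,dz
= C-c\,4^{\sigma-2}\kappa_\sigma L .
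\]
This is false for $L$ large. \qed

\section{Proof of Theorem~\ref{second}}\label{sec2}

Let $\sigma\in[3/2,2)$ and $\alpha=(\sigma-1)/(1+\gamma)$. In this section
$C,c>0$ depend only on $N,\lambda,\Lambda,\gamma$, while $C_\omega$ may also
depend on $\omega$. Note that $\alpha$, $1-\alpha$ and
$\sigma-1-\alpha=\alpha\gamma$ are all at least $c$. The symbols $D$ and
$\Delta$ act on the space variable.

Fix a smooth cutoff $0\le\eta\le1$, supported in $B_{3/4}$ and equal to $1$ in
$B_{2/3}$. Let $v=\eta u$ and $V(\cdot,t)=G_t*v$, where $G_t$ is the heat
kernel. By Theorem~\ref{first}, $v$ is bounded and Lipschitz in $\R^N$, and
\begin{equation}\label{rough}
|v(y)-V(y,t)|\le C\min\{\sqrt t,1\}.
\end{equation}
For $x_0\in B_{1/2}$ and $\eps>0$, define
\[
W(y,t)=\big(|y-x_0|^2+2Nt+\eps\big)^{1/2},\qquad \Psi=t^{\alpha/2}W,
\]
and
\[
M=\sup_{y\in\R^N,\ t>0}\frac{|v(y)-V(y,t)|}{\Psi(y,t)},
\]
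which is finite by~\eqref{rough}. The function $W$ is $1$-Lipschitz in $y$, and
satisfies $W\ge\sqrt t$, $|D^kW|\le CW^{1-k}$ for $k=2,3$, and
$\Delta W\le N/W=W_t$. Hence, for $a\ge1$ and $k=2,3$,
\begin{gather}
\Psi(y+z,t)\le\Big(1+\frac{|z|}{\sqrt t}\Big)\Psi(y,t),\qquad
\Psi(y,t)\le\Psi(y,at)\le a^{\frac{1+\alpha}2}\Psi(y,t),\label{W1}\\
|D^k\Psi|\le Ct^{-k/2}\Psi,\qquad
\Psi_t-\Delta\Psi\ge\frac\alpha{2t}\Psi .\label{W2}
\end{gather}

Our goal is to bound $M$. We need two elementary lemmas, neither of which
involves the equation.

\begin{lema}\label{heat}
For all $y\in\R^N$, $t>0$ and $z\ne0$,
\begin{align}
|D^kV(y,2t)-D^kV(y,t)|&\le CMt^{-k/2}\Psi(y,t),&&k=1,2,3,\label{H1}\\
|D^kV(y,t)|&\le CMt^{-k/2}\Psi(y,t),&&k=2,3,\label{H2}\\
|\delta v(y,z)|&\le CM\Psi(y,|z|^2).\label{H3}
\end{align}
\end{lema}

\begin{proof}
We have $V(\cdot,2t)-V(\cdot,t)=G_t*(V(\cdot,t)-v)$ and
\[
\int_{\R^N}|D^kG_t(z)|\Big(1+\frac{|z|}{\sqrt t}\Big)dz\le Ct^{-k/2},
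\]
so~\eqref{H1} follows from~\eqref{W1}. Since $v$ is bounded, $D^kV(y,t)\to0$ as
$t\to\infty$. Summing~\eqref{H1} over the times $2^nt$, $n\ge0$,
gives~\eqref{H2}, because $\sum_n2^{n(1+\alpha-k)/2}\le C$ for $k\ge2$. Finally
take $t=|z|^2$, so that $\Psi(\cdot,t)\le2\Psi(y,t)$ in $\bar B_{|z|}(y)$. The
second difference of $V(\cdot,t)$ is at most $CM\Psi(y,t)$ in absolute value
by~\eqref{H2}, and so is that of $v-V(\cdot,t)$ by the definition of $M$. This
proves~\eqref{H3}.
\end{proof}

The second lemma deals with the degeneracy.

\begin{lema}\label{tilt}
Let $\theta,\rho>0$, and let $q$ be a quadratic polynomial whose Hessian $A$
has $\Tr A\le0$. Suppose that $u$ is continuous in $\bar B_{2\rho}(x)$, that
$u(x)=q(x)$, and that
\[
u(y)\le q(y)-\theta|y-x|^2\quad\text{in } \bar B_{2\rho}(x).
\]
Then there are $\bar x\in\bar B_\rho(x)$ and a quadratic polynomial $\varphi$
with Hessian $A$ such that $u-\varphi$ attains its maximum over
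$\bar B_\rho(\bar x)$ at $\bar x$, and $|D\varphi(\bar x)|\ge\theta\rho$.
\end{lema}

\begin{proof}
Take $x=0$. Choose a unit vector $e$ with $Ae=\mu e$, $\mu\le0$, and choose its
sign so that $Dq(0)\cdot e\le0$. Let $\varphi(y)=q(y)-\theta\rho\,e\cdot y$,
and let $\bar x$ maximize $u-\varphi$ over $\bar B_{2\rho}$. Then
\[
0\le(u-\varphi)(\bar x)\le-\theta|\bar x|^2+\theta\rho\,e\cdot\bar x .
\]
Hence $|\bar x|\le\rho$ and $e\cdot\bar x\ge0$, and so
$D\varphi(\bar x)\cdot e=Dq(0)\cdot e+\mu\,e\cdot\bar x-\theta\rho
\le-\theta\rho$.
\end{proof}

\begin{prop}\label{main}
There is $\sigma_0=\sigma_0(N,\lambda,\Lambda,\gamma)\in[3/2,2)$ such that
$M\le C_\omega$ whenever $\sigma\in(\sigma_0,2)$, for all $x_0\in B_{1/2}$ and
$\eps>0$.
\end{prop}

\begin{proof}
We use the equation only in the following form: if $\varphi$ is a test function
from above in $\bar B_\rho(\bar x)\subset B_1$ and $D\varphi(\bar x)\ne0$, then
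\begin{equation}\label{sub}
\sup_{i,j}I^\rho_{ij}(u,\varphi,\bar x)\ge-|D\varphi(\bar x)|^{-\gamma}.
\end{equation}
This holds for $u$ because it is a subsolution, and for $-u$ because $u$ is a
supersolution. So we are free to change the sign of $u$. We may also assume
that $M\ge1$ is as large as we please in terms of
$N,\lambda,\Lambda,\gamma,\omega$.

\smallskip
\noindent\emph{Step 1: the extremal point.}
By~\eqref{rough},
\[
\frac{|v-V|}{\Psi}\le\frac{C\min\{t^{(1-\alpha)/2},1\}}{W},
\qquad\text{and}\qquad W\ge\sqrt\eps .
\]
The quotient thus tends to zero as $t\to0$ or $W\to\infty$. So $M$ is attained
at some point $(x,t)$, and $W(x,t)\le C/M$. With $r=\sqrt t$, this gives
\begin{equation}\label{loc}
|x-x_0|+r\le C/M\le1/20 .
\end{equation}
Changing the sign of $u$ if necessary, we have
\[
m:=v(x)-V(x,t)=M\Psi(x,t)\ge Mr^{1+\alpha}.
\]
The smooth function $\phi=V+M\Psi$ satisfies $\phi(y,s)\ge v(y)$ for all
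$(y,s)$, with equality at $(x,t)$. In particular $\phi_t(x,t)=0$. Since $V$
solves the heat equation, \eqref{W2} gives
\begin{equation}\label{key}
\Delta\phi(x,t)=-M(\Psi_t-\Delta\Psi)(x,t)\le-\frac{\alpha m}{2r^2}=-8N\theta,
\qquad \theta:=\frac{\alpha m}{16Nr^2}.
\end{equation}

\smallskip
\noindent\emph{Step 2: the test function.}
In $\bar B_r(x)$ we have $u=v$ by~\eqref{loc}, and $M\Psi(\cdot,t)\le2m$
by~\eqref{W1}. By~\eqref{W2} and~\eqref{H2}, it follows that
\[
|D^2\phi(\cdot,t)|\le C\theta,\qquad |D^3\phi(\cdot,t)|\le C\theta/r
\qquad\text{in } \bar B_r(x).
\]
Let $T$ be the second-order Taylor polynomial of $\phi(\cdot,t)$ at $x$, and
let $q(y)=T(y)+2\theta|y-x|^2$. Then $q(x)=u(x)$, and by~\eqref{key} the
Hessian $A$ of $q$ satisfies
\begin{equation}\label{A}
\Tr A\le-4N\theta,\qquad |A|\le C\theta .
\end{equation}
Put $\rho=c_0r$, where $c_0=c_0(N,\lambda,\Lambda,\gamma)\le1/2$ is so small
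that, by Taylor's formula,
\[
u(y)\le\phi(y,t)\le T(y)+\theta|y-x|^2=q(y)-\theta|y-x|^2
\quad\text{in } \bar B_{2\rho}(x).
\]
Lemma~\ref{tilt} provides a point $\bar x\in\bar B_\rho(x)$ and a test function
$\varphi$ from above in $\bar B_\rho(\bar x)$, with
$\delta\varphi(\bar x,z)=Az\cdot z$ and $|D\varphi(\bar x)|\ge\theta\rho$.

\smallskip
\noindent\emph{Step 3: the equation at $\bar x$.}
For every $i,j$, by~\eqref{contK}, \eqref{moment} and~\eqref{A},
\begin{align*}
\int_{B_\rho}\delta\varphi(\bar x,z)K_{ij}\,dz
&\le\kappa_\sigma\rho^{2-\sigma}\big(k_{ij}\Tr A+N|A|\,\omega(\rho)\big)\\
&\le\big(-c+C\omega(\rho)\big)\theta\rho^{2-\sigma}.
\end{align*}
For $\rho\le|z|\le1/20$, the points $\bar x\pm z$ lie in $B_{2/3}$
by~\eqref{loc}, so $\delta u(\bar x,z)=\delta v(\bar x,z)$. Moreover
$M\Psi(\bar x,\rho^2)\le M\Psi(\bar x,t)\le2m\le C\theta\rho^2$.
Therefore~\eqref{H3} and~\eqref{W1} give
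$|\delta u(\bar x,z)|\le C\theta\rho^2(|z|/\rho)^{1+\alpha}$. Since
$C_{N,\sigma}\le C(2-\sigma)$ and $\sigma-1-\alpha\ge c$,
\[
\int_{B_{1/20}\setminus B_\rho}|\delta u(\bar x,z)|K_{ij}\,dz
\le C(2-\sigma)\theta\rho^{2-\sigma}.
\]
The remaining jumps are controlled by~\eqref{tail}. Inserting these three
bounds in~\eqref{sub}, we find
\[
\big(c_1-C_1\omega(\rho)-C_1(2-\sigma)\big)\theta\rho^{2-\sigma}
\le C+2(\theta\rho)^{-\gamma},
\]
where $c_1,C_1>0$ depend only on $N,\lambda,\Lambda,\gamma$.

Fix $\sigma_0\in[3/2,2)$ with $C_1(2-\sigma_0)\le c_1/4$. As $\rho\le C/M$, we
also have $C_1\omega(\rho)\le c_1/4$ for $M$ large. The factor in parentheses
is then at least $c_1/2$. Finally, $\theta\ge cM\rho^{\alpha-1}$ and
$1+\alpha-\sigma=-\alpha\gamma$, so
\[
cM\rho^{-\alpha\gamma}\le C+CM^{-\gamma}\rho^{-\alpha\gamma}.
\]
Since $\rho\le1\le M$, we conclude that $M\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
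Apply~\eqref{H1} and~\eqref{H2} at $y=x_0$, use Proposition~\ref{main}, and let
$\eps\to0$. Since $\Psi(x_0,t)\to\sqrt{2N}\,t^{(1+\alpha)/2}$ and $x_0$ is
arbitrary, we obtain in $B_{1/2}$, for all $t>0$,
\[
|DV(\cdot,2t)-DV(\cdot,t)|\le C_\omega t^{\alpha/2},\qquad
|D^2V(\cdot,t)|\le C_\omega t^{(\alpha-1)/2}.
\]
By the first bound, $DV(\cdot,2^{-n}t)$ converges uniformly in $B_{1/2}$ as
$n\to\infty$, while $V(\cdot,2^{-n}t)\to u$ there. Hence $u\in C^1(B_{1/2})$
and $|Du-DV(\cdot,t)|\le C_\omega t^{\alpha/2}$. For distinct
$x,y\in B_{1/2}$, the choice $t=|x-y|^2$ now gives
\[
|Du(x)-Du(y)|\le2C_\omega t^{\alpha/2}+C_\omega t^{(\alpha-1)/2}|x-y|
=3C_\omega|x-y|^\alpha .
\]
Together with Theorem~\ref{first}, this is the stated estimate. The hypotheses
on $\I$ are preserved when a ball contained in $B_1$ is rescaled to $B_1$, so
$u\in C^{1,\alpha}_{\rm loc}(B_1)$.
\end{proof}

\end{document}
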